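\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Ideal Free Dispersal from Local Information\\ in General Time-Varying Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Mathematics Subject Classification (2020)\quad 35K57 $\cdot$ 35Q92 $\cdot$ 92D15 $\cdot$ 92D25

\begin{abstract}
The dispersal strategies known to produce an ideal free distribution in a seasonal habitat are built from nonlocal information about that habitat. We show that one local rule, the same for all habitats, does as well. Individuals diffuse, and move with speed at most $\alpha$ up the gradient of their current fitness, discounted by the local frequency of their own type. In the logistic model with arbitrary time dependence, a population using this rule converges to the ideal free distribution whenever some drift of speed at most $\alpha$, however well informed, can sustain that distribution. Above this minimal speed, fitness becomes exactly constant in space in finite time, and the rule is evolutionarily stable against any number of mutants. For large $\alpha$ it also invades any community of competitors and brings the total population to the ideal free distribution, from all positive initial data. In periodic environments it then excludes every community that cannot itself form an ideal free distribution. The rule leaves the direction of motion open where the gradient vanishes. We prove that no single-valued local rule can be exact, and that smooth single-valued versions of our rule come arbitrarily close.
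\end{abstract}

\section{Introduction}

A population has an ideal free distribution (IFD) when none of its members can raise its fitness by moving \cite{FL}. This concept organizes much of the theory of the evolution of dispersal. A strategy is evolutionarily stable (an ESS) if a resident using it resists rare mutants. It is a neighborhood invader strategy (a NIS) if it spreads when rare among residents with nearby strategies. In habitats that are constant in time, strategies that produce an IFD have both properties \cite{ALM,CCLou10}. They are also easy to use, since it is enough to respond to the local gradient of the carrying capacity.

Seasonal habitats are harder. Cantrell and Cosner \cite{CC} treated periodic habitats whose total resources are constant. Cantrell, Cosner and Lam \cite{CCL} extended the IFD to general periodic habitats, found the exact condition under which it is feasible, and proved that an ideal free strategy excludes a competitor that is not ideal free. Later work covers many species in patchy habitats \cite{LZ} and communities of predators and prey \cite{CCLZ}. In these results the winning strategy is a prescribed function of position and time, designed for the habitat at hand. To compute the drift of \cite{CCL}, one solves a differential equation whose coefficients are integrals over the whole habitat, and then a Neumann problem at every instant. Both \cite{CC} and \cite{CCL} conclude that nonlocal information is needed once the habitat varies in time. The discussion in \cite{CCL} identifies it as a major challenge to explain how organisms could nevertheless move in a nearly ideal way.

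Local mechanisms have mainly been analyzed in constant habitats. There, movement up the fitness gradient produces or approximates an IFD \cite{Cosner,CCLou08,KMV}, and it has been studied in competition in \cite{LTW}. A motility that jumps when food runs short can also produce an IFD \cite{KKL}. In patch models, movement to the best patch leads to differential inclusions \cite{CK,Krivan}. A different derivation of the IFD, from a mean field game of optimizing individuals, is given in \cite{MFG}.

In this article we answer the question raised in \cite{CCL} within the model of that paper. Let $F$ be the local per capita growth rate and $p$ the local frequency of the focal type. The rule is to move at speed $\alpha$ up the gradient of $F-\kappa\log p$, where $\kappa>0$ is arbitrary. It uses no memory, no forecast and no information about other places. It attains the IFD at the least speed at which a fully informed strategy can, it is an ESS at every greater speed, and at large speeds it wins from all initial data against any number of competitors. Periodicity in time is not assumed, except in statements that say so.

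Two mechanisms are responsible. First, a response that stays at full strength for weak gradients flattens the cue $F-\kappa\log p$ in finite time, and keeps it flat while the habitat and the competitors change. The idea comes from sliding mode control \cite{Utkin} and from finite time extinction for the total variation flow \cite{ACDM}. Second, once the cue is flat, the focal type is most frequent exactly where fitness is highest. Its total frequency then increases, by Price's covariance identity \cite{Price}. The frequency term is a form of imitation, which is known to be hard to beat in other games \cite{DOS}. The main difficulty is to flatten the cue in competition. The system is then not monotone, and the usual parabolic estimates deteriorate as $\alpha$ grows.

Section \ref{sec:2} introduces the model and the rule. Section \ref{sec:3} treats a single species (Theorem \ref{thm:single}) and shows in what sense nonlocal information is really necessary (Proposition \ref{prop:nogo}). Section \ref{sec:4} contains the evolutionary results, Theorems \ref{thm:ess}--\ref{thm:smooth}. Section \ref{sec:5} discusses their meaning and limits. Existence of solutions is proved in the Appendix.

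\section{Local dispersal and IFD in time-varying environments}\label{sec:2}

\subsection{The model}
Let $\Omega\subset\mathbb R^n$ be a smooth bounded connected domain, scaled so that $|\Omega|=1$. We write $\int$ for the integral over $\Omega$. A focal species $u$ and $N\ge0$ competitors satisfy
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_tu=\nabla\cdot(\mu\nabla u-uP)+Fu&\text{in }\Omega\times(0,\infty),\\
\partial_tv_j=\nabla\cdot(\nu_j\nabla v_j-v_jQ_j)+Fv_j&\text{in }\Omega\times(0,\infty),\quad 1\le j\le N,
\end{cases}
\end{equation}
with zero flux through $\partial\Omega$ for each species. Here
\[
V=\sum_jv_j,\qquad U=u+V,\qquad F=r\Big(1-\frac UK\Big)=r-aU,\qquad a=\frac rK .
\]
The functions $r,K,\mu$ on $\overline\Omega\times\mathbb R$ have positive infima, and they and their derivatives up to order two are bounded and continuous. The competitors' strategies lie in the class $\mathcal S_\Lambda$ of pairs $(\nu,Q)$ with $C^2(\overline\Omega\times\mathbb R)$ norm at most $\Lambda$ and $\nu\ge1/\Lambda$. The number $\Lambda$ is arbitrary, and competitors may use any information about the past or future of the habitat. The \emph{periodic case} is the one in which $r,K,\mu,\nu_j,Q_j$ all have period $T$ in $t$.

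The drift $P$ is bounded and measurable. Solutions are continuous weak solutions in $L^2_{\rm loc}([0,\infty);H^1(\Omega))$, and all equations in divergence form carry the zero flux condition. Initial data are H\"older continuous on $\overline\Omega$, with $u(\cdot,0)>0$ and $v_j(\cdot,0)\ge0$.

\subsection{The ideal free distribution and its minimal speed}
Following \cite{CCL}, a population is ideal free if $F$ is independent of $x$. Put $\overline K(t)=\int K$ and $\beta(t)=\int K/r$. The equation $M'/M=(\overline K-M)/\beta$ has exactly one solution on $\mathbb R$ that lies between two positive constants, namely
\[
\frac1{M(t)}=\int_{-\infty}^t\frac1{\beta(s)}\exp\Big(-\int_s^t\frac{\overline K}{\beta}\Big)\,ds .
\]
Define
\[
\lambda=\frac{M'}M,\qquad \theta^*=\frac{r-\lambda}{a},\qquad\text{so that}\quad \int\theta^*=M,\quad r-a\theta^*=\lambda .
\]
We assume throughout that
\begin{equation}\tag{R}\label{R}
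\inf_{\Omega\times\mathbb R}\,(r-\lambda)>0 .
\end{equation}
In the periodic case this is the criterion of \cite[Section 3]{CCL}: a positive periodic IFD is feasible if and only if \eqref{R} holds, and its total density is then $\theta^*$.

Call $P^*$ an \emph{ideal free drift} if
\begin{equation}\label{eq:theta}
\partial_t\theta^*=\nabla\cdot(\mu\nabla\theta^*-\theta^*P^*)+\lambda\theta^*\quad\text{in }\Omega\times\mathbb R .
\end{equation}
As in \cite{CC,CCL}, one example is $\theta^*P^*=\mu\nabla\theta^*-\nabla q$, where $\Delta q=\partial_t\theta^*-\lambda\theta^*$ with Neumann conditions. The \emph{minimal speed} is
\[
\alpha^*=\min\{\|P^*\|_\infty:\ P^*\text{ is an ideal free drift}\}.
\]
The minimum is attained by weak$^*$ compactness, and we fix a minimizer $P^*$.

\subsection{A local rule}
Fix $\kappa>0$ and $\alpha>0$, and define the \emph{cue}
\[
G=F-\kappa\log\frac uU .
\]
For a single species, $G$ is simply the fitness. Our rule selects a velocity of size at most $\alpha$ along which $G$ increases fastest:
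\begin{equation}\tag{L$_0$}\label{L0}
|P|\le\alpha,\qquad P\cdot\nabla G=\alpha|\nabla G|\quad\text{a.e.}
\end{equation}
Thus $P=\alpha\nabla G/|\nabla G|$ where $\nabla G\ne0$, and individuals are indifferent where $\nabla G=0$. The smooth single-valued versions of the rule are
\begin{equation}\tag{L$_\ep$}\label{Le}
P=\frac{\alpha\nabla G}{\sqrt{|\nabla G|^2+\ep^2}},\qquad \ep>0 .
\end{equation}
They satisfy $|P|\le\alpha$ and $P\cdot\nabla G\ge\alpha|\nabla G|-\alpha\ep$. Global solutions exist under each rule, and solutions under \eqref{Le} converge along subsequences to solutions under \eqref{L0} as $\ep\to0$ (Proposition \ref{prop:exist}). Our theorems apply to every solution, so uniqueness is not needed.

\subsection{Standard estimates}
We use the following facts from linear parabolic theory \cite{LSU,Lieberman}: local boundedness, the Harnack inequality and H\"older continuity up to the boundary, and $W^{2,1}_p$ estimates.

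\begin{lemma}\label{lem:lin}
Let $z\ge0$ solve $z_t=\nabla\cdot(d\nabla z-zB)+qz$ on $\Omega\times[t-1,t]$, where $1/\Lambda\le d\le\Lambda$, $|B|\le\Lambda$, and $q$ is bounded with $q\le\Lambda$. Put $\bar z=\int z(\cdot,t-1)$. With $C=C(\Omega,\Lambda)$:
\begin{itemize}
\item[\rm(a)] $z\le C\bar z$ on $\Omega\times[t-\frac12,t]$.
\item[\rm(b)] If $q\ge-\Lambda$, then $z(\cdot,t)\ge\bar z/C$, and a H\"older norm of $z$ on $\overline\Omega\times[t-\frac12,t]$ is at most $C\bar z$.
\item[\rm(c)] If $(d,B)\in\mathcal S_\Lambda$, then $z\in W^{2,1}_p(\Omega\times(t-\frac12,t))$ for all $p<\infty$, and $\|\nabla z(\cdot,t)\|_\infty\le C(1+\|q\|_\infty)\bar z$.
\end{itemize}
\end{lemma}

On bounded time intervals we also use the usual upper, lower, H\"older and energy bounds in terms of the initial data.

Consider any solution of \eqref{eq:sys} with $|P|\le\alpha$. Since $(\int U)'\le(\sup r-\inf a\int U)\int U$, the total mass is bounded. By (a), so are $U$ and $F$. By (b), each component is comparable to its own integral for $t\ge1$. Hence $(\int U)'\ge(\inf r-C\int U)\int U$, and we obtain
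\begin{equation}\label{eq:apriori}
1/C\le U\le C\quad(t\ge0),\qquad u\le C\textstyle\int u\quad(t\ge1).
\end{equation}
Moreover $u$ and $V$ are uniformly H\"older continuous for $t\ge1$. The constant depends on $\alpha$ and on upper and lower bounds for the data. For large $t$ it can be taken independent of the data.

Below, constants $C,c>0$ may depend on $\Omega,r,K,\mu,\kappa,\Lambda$. They may depend on $\alpha$, except in Lemmas \ref{lem:key} and \ref{lem:profile} and in Subsection \ref{sec:global}. They do not depend on the choice of initial time.

\section{The existence of a local IFD strategy}\label{sec:3}

In this section we show that, for a single species, the local rule succeeds at every speed at which any strategy can.

\begin{theorem}\label{thm:single}
Let $N=0$.
\begin{itemize}
\item[\rm(i)] If $\alpha\ge\alpha^*$, the density $u$ under \eqref{L0} is determined by its initial value, and $\|u-\theta^*\|_\infty\to0$ exponentially as $t\to\infty$.
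\item[\rm(ii)] If $\alpha>\alpha^*$, then under \eqref{L0} the fitness $F(\cdot,t)$ is constant in $\Omega$ for all large $t$.
\item[\rm(iii)] If $\alpha\ge\alpha^*$, every solution under \eqref{Le} satisfies $\limsup_{t\to\infty}\|u-\theta^*\|_{L^1}\le C\sqrt\ep$, with $C$ independent of $\ep$ and of the initial data.
\item[\rm(iv)] In the periodic case, if $\alpha<\alpha^*$, then no solution with any drift $|P|\le\alpha$ satisfies $\osc_\Omega F(\cdot,t)\to0$.
\end{itemize}
\end{theorem}

\subsection{Necessary conditions}
The next proposition makes precise the need for nonlocal information noted in \cite{CC,CCL}. It shows that the indifference in \eqref{L0} and the error in (iii) cannot both be removed.

\begin{proposition}\label{prop:nogo}
Let $\rho>0$, and suppose that $\Omega$ has points at distance greater than $\rho$ from a hyperplane on each side of it. Consider a rule that gives $P(x,t)$ as a single-valued function of $(x,t)$ and the restrictions of $r,K,u$ to $(B_\rho(x)\cap\Omega)\times\mathbb R$. There is a smooth $T$-periodic environment satisfying \eqref{R} in which $\theta^*$ is not a solution under this rule.
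\end{proposition}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on one side of a thin slab around the hyperplane and to $1$ on the other. Choose a smooth $\psi$ supported at distance greater than $\rho$ from the slab, with $|\psi|<1$, $\int\psi=0$ and $\int\psi\chi\ne0$. Take $r=1$, and either $K=1$ or $K=1+\psi(x)\sin(2\pi t/T)$. In both cases $M=1$, $\lambda=0$ and $\theta^*=K$, so the rule gives the same $P$ in the slab. If $\theta^*$ is a solution, then $\frac d{dt}\int K\chi=\int P\cdot\nabla\chi$. The left side vanishes identically in the first case but not in the second.
\end{proof}

We next show that nearly constant fitness forces the total density toward $\theta^*$.

\begin{lemma}\label{lem:bern}
Consider a solution of \eqref{eq:sys} for which $m=\int U$ lies between two positive constants on $[t_0,t]$, and put $\omega=\osc_\Omega F$. With $C$ depending also on those constants,
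\[
\|U-\theta^*\|_\infty(t)\le C\Big(e^{-c(t-t_0)}|m(t_0)-M(t_0)|+\omega(t)+\int_{t_0}^te^{-c(t-s)}\omega(s)\,ds\Big).
\]
\end{lemma}

\begin{proof}
We have $|F-m'/m|\le\omega$. Integrating $U=(r-F)/a$ gives $m'/m=(\overline K-m)/\beta+O(\omega)$. Thus $d=1/m-1/M$ satisfies $d'=-(\overline K/\beta)d+O(\omega)$. Finally, $a(U-\theta^*)=\lambda-F=(m-M)/\beta+O(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}(iv)]
If $\osc F\to0$, then $u-\theta^*\to0$ uniformly, by \eqref{eq:apriori} and Lemma \ref{lem:bern}. The translates $u(\cdot,\cdot+iT)$ are locally bounded in $L^2(H^1)$. Any weak$^*$ limit of $P(\cdot,\cdot+iT)$ is therefore an ideal free drift of norm at most $\alpha$. Hence $\alpha\ge\alpha^*$.
\end{proof}

\subsection{Two comparison inequalities}
Here $N$ is arbitrary. Given a solution of \eqref{eq:sys}, write $G=\Phi(x,t,u)$, where
\[
\Phi(x,t,s)=r-a(s+V)-\kappa\log\frac s{s+V},\qquad \Phi_s<0\quad\text{for } s>0 .
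\]
A \emph{profile} of \emph{level} $\ell(t)$ is a positive function $h$ with $\Phi(x,t,h(x,t))=\ell(t)$. It is a density of the focal species that would make the cue flat, given the actual density $V$ of its competitors. Put
\[
\gamma=\frac n{n+1},\qquad I(A)=\min\{|A|,1-|A|\}^\gamma\quad\text{for }A\subset\Omega .
\]

\begin{lemma}\label{lem:key}
Let $u$ obey \eqref{L0} on a time interval on which $\nabla V$ is locally bounded. Let $h$ be a continuous profile that solves
\begin{equation}\label{eq:h}
h_t=\nabla\cdot(\mu\nabla h-hb)+g,\qquad |b|\le L\le\alpha,
\end{equation}
with $g$ locally bounded. Put $A_\pm(t)=\{\pm(u-h)>0\}$. Then, in the sense of distributions,
\[
\frac d{dt}\int(u-h)_\pm\le-c\,(\alpha-L)\big(\min_{\overline\Omega}h\big)I(A_\pm)\pm\int_{A_\pm}(Fu-g),
\]
where $c>0$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Work on a compact time interval, and let $w=u-h$. Let $\Phi_x$ be the gradient of $\Phi$ at fixed $s$. Since $\nabla h=-(\Phi_x/\Phi_s)(h)$, we have
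\[
\nabla G=\Phi_s(u)(\nabla w+R),\qquad R=\frac{\Phi_x}{\Phi_s}(u)-\frac{\Phi_x}{\Phi_s}(h),\qquad |R|\le C'|w|,
\]
where $C'$ may depend on the solution. The rule gives $P\cdot(\nabla w+R)=-\alpha|\nabla w+R|$, so $P\cdot\nabla w\le-\alpha|\nabla w|+2\alpha|R|$. After enlarging $C'$,
\begin{equation}\label{eq:drift}
(uP-hb)\cdot\nabla w\le-(\alpha-L)h|\nabla w|+C'|w|(1+|\nabla w|).
\end{equation}
Let $S_\delta(s)=\min\{s_+/\delta,1\}$, and test the equation for $w$ with $\pm S_\delta(\pm w)$. The diffusion term is nonpositive. The drift term is the integral of the left side of \eqref{eq:drift} times $S_\delta'(\pm w)$. The last term of \eqref{eq:drift} contributes at most $C'\iint_{\{0<|w|<\delta\}}(1+|\nabla w|)$, which tends to $0$ with $\delta$. The other term contributes at most $-(\alpha-L)(\min h)\int|\nabla S_\delta(\pm w)|$ at each time. By the Sobolev--Poincar\'e inequality,
\[
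\int|\nabla S_\delta(\pm w)|\ge c\,\Big\|S_\delta(\pm w)-\int S_\delta(\pm w)\Big\|_{L^{1/\gamma}} .
\]
The norm converges to $\|\mathbf 1_{A_\pm}-|A_\pm|\|_{L^{1/\gamma}}\ge\frac12I(A_\pm)$. Let $\delta\to0$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $u$ solve \eqref{eq:sys} on $[0,\tau]$ with $|P|\le\alpha$. Put $F_0=r-au$, and suppose that $P\cdot\nabla F_0\ge\alpha|\nabla F_0|-E$ for a function $E\ge0$. Let $\tilde u$ be a single species solution under \eqref{L0}. Then
\[
\sup_{[0,\tau]}\|u-\tilde u\|_{L^2}^2\le C\Big(\|u(\cdot,0)-\tilde u(\cdot,0)\|_{L^2}^2+\int_0^\tau\!\!\int(E+V^2)\Big),
\]
where $C$ depends also on $\tau$ and on upper bounds for $u$ and $\tilde u$.
\end{lemma}

\begin{proof}
Let $\tilde P$ be the drift of $\tilde u$. Put $\tilde F=r-a\tilde u$, $w=u-\tilde u$ and $\zeta=aw=\tilde F-F_0$. Then
\[
(uP-\tilde u\tilde P)\cdot\nabla\zeta\le\alpha u(|\nabla\tilde F|-|\nabla F_0|)+uE+\alpha\tilde u(|\nabla F_0|-|\nabla\tilde F|)\le\alpha|w||\nabla\zeta|+uE .
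\]
Also $\mu\nabla w\cdot\nabla\zeta\ge c|\nabla\zeta|^2-Cw^2$. Testing the equation for $w$ with $\zeta$ gives $\frac d{dt}\int aw^2\le C\int(w^2+E+V^2)$, and Gronwall's inequality applies.
\end{proof}

\subsection{Sufficiency of the minimal speed}
\begin{proof}[Proof of Theorem \ref{thm:single}(i)--(iii)]
(i) Uniqueness is Lemma \ref{lem:stab} with $E=V=0$. The function $\theta^*$ is a profile of level $\lambda$, and it solves \eqref{eq:h} with $b=P^*$ and $g=\lambda\theta^*$. Moreover $Fu-\lambda\theta^*=(\lambda-au)(u-\theta^*)$. Adding the two inequalities of Lemma \ref{lem:key} and using $\lambda=M'/M$, we get
\begin{equation}\label{eq:contr}
\frac d{dt}\frac{\|u-\theta^*\|_{L^1}}M\le-\big(\min_{\overline\Omega}au\big)\frac{\|u-\theta^*\|_{L^1}}M .
\end{equation}
By \eqref{eq:apriori} the decay in $L^1$ is exponential. Interpolation with the H\"older bound gives the same in $L^\infty$.

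(ii) By (i), we may apply Theorem \ref{thm:ess} below, with $N=0$, from a late initial time. Its proof does not use (ii).

(iii) For large $t$, let $\tilde u$ be the solution under \eqref{L0} that equals $u$ at time $t$. By \eqref{eq:apriori}, $\tilde u$ lies between positive constants that are independent of $t$, $\ep$ and the data. By \eqref{eq:contr}, there is a fixed $\tau$ such that $\|\tilde u-\theta^*\|_{L^1}$ is at least halved between $t$ and $t+\tau$. Lemma \ref{lem:stab} with $E=\alpha\ep$ then gives
\[
\|u-\theta^*\|_{L^1}(t+\tau)\le\tfrac12\|u-\theta^*\|_{L^1}(t)+C\sqrt\ep .\qedhere
\]
\end{proof}

\section{The local rule is an ESS and a NIS}\label{sec:4}

We measure the distance to the resident IFD and the total frequency of the focal type by
\[
X(t)=\|u-\theta^*\|_\infty+\sum_j\|v_j\|_\infty,\qquad \pi(t)=\frac{\int u}{\int U}.
\]
In the periodic case we use the following condition.
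\begin{itemize}
\item[{\bf(C)}] In the absence of $u$, system \eqref{eq:sys} has no nonnegative $T$-periodic solution with $V=\theta^*$.
\end{itemize}
For $N=1$ this says that the competitor is not ideal free, which is the hypothesis in \cite{CCL}.

The first result is evolutionary stability at every speed above the minimal one. The mutants may be much faster than the resident.

\begin{theorem}\label{thm:ess}
Let $\alpha>\alpha^*$. For every $\eta>0$ there is $\delta>0$, independent of $N$, such that every solution under \eqref{L0} with $X(0)\le\delta$ satisfies $X(t)\le\eta$ for all $t\ge0$ and has the following properties, with $t_0=3$.
\begin{itemize}
\item[\rm(a)] For $t\ge t_0$, the cue $G(\cdot,t)$ is constant in $\Omega$ and $\pi$ is nondecreasing.
\item[\rm(b)] With $\pi_\infty=\lim\pi(t)>0$, we have $\|u-\pi_\infty\theta^*\|_\infty+\|V-(1-\pi_\infty)\theta^*\|_\infty\to0$ as $t\to\infty$.
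\item[\rm(c)] In the periodic case, if {\bf(C)} holds, then $\pi_\infty=1$ and $X(t)\to0$.
\end{itemize}
\end{theorem}

The second result is global. In particular, the focal species may start arbitrarily rare.

\begin{theorem}\label{thm:global}
There is $\alpha_0>\alpha^*$, depending only on $\Omega,r,K,\mu,\kappa,\Lambda$, with the following property. For every $\alpha\ge\alpha_0$, every $N$, all competitors in $\mathcal S_\Lambda$ and all initial data, every solution under \eqref{L0} satisfies {\rm(a)--(c)} for some $t_0$.
\end{theorem}

The third result shows that the outcome does not rest on the indifference in \eqref{L0}.

\begin{theorem}\label{thm:smooth}
In the periodic case, assume {\bf(C)}, and fix $\alpha$ and initial data to which Theorem \ref{thm:ess} or Theorem \ref{thm:global} applies. For every $\eta>0$ there is $\ep_0>0$ such that, for $\ep\le\ep_0$, every solution under \eqref{Le} with these data satisfies $\limsup_{t\to\infty}X(t)\le\eta$.
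\end{theorem}

\begin{remark}
Condition {\bf(C)} cannot be dropped. If $\hat v$ is a periodic solution with $\sum\hat v_j=\theta^*$, then $(s\theta^*,(1-s)\hat v)$ is a solution under \eqref{L0}, with $P=P^*$, for each $s\in(0,1)$.
\end{remark}

\subsection{Selection when the cue is flat}
\begin{lemma}\label{lem:select}
Let $p=u/U$, and let $\langle\cdot\rangle$ denote the average with weight $U$. On any time interval on which $G$ is constant in $x$,
\begin{equation}\label{eq:price}
\pi'\ge\kappa\langle(p-\pi)^2\rangle .
\end{equation}
If $G$ is constant in $x$ for all $t\ge t_0$, then {\rm(a)--(c)} hold.
\end{lemma}

\begin{proof}
We have $\pi=\langle p\rangle$, $(\int u)'=\int pUF$ and $(\int U)'=\int UF$. Since $F-\kappa\log p$ is constant in $x$,
\[
\pi'=\langle(p-\pi)F\rangle=\kappa\langle(p-\pi)(\log p-\log\pi)\rangle .
\]
The logarithm has slope at least $1$ on $(0,1]$, so \eqref{eq:price} follows.

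If this holds for all $t\ge t_0$, then $\pi$ increases to a limit $\pi_\infty>0$, and $\int_{t_0}^\infty\langle(p-\pi)^2\rangle\,dt<\infty$. By \eqref{eq:apriori}, $U$ is bounded below and $p-\pi$ is uniformly continuous. Hence $p\to\pi_\infty$ uniformly, and $\osc F=\kappa\osc\log p\to0$. Lemma \ref{lem:bern} gives $U-\theta^*\to0$, which proves (b).

In the periodic case, suppose that $\pi_\infty<1$. A subsequence of the translates $v_j(\cdot,\cdot+iT)$ converges to nonnegative functions on $\overline\Omega\times\mathbb R$. They solve the equations for $v_j$ with $F=\lambda(t)$, and their sum is $(1-\pi_\infty)\theta^*$. These conditions are preserved by averaging over translates by multiples of $T$. A limit of such averages is $T$-periodic. Dividing it by $1-\pi_\infty$ contradicts {\bf(C)}.
\end{proof}

\subsection{The motion of a profile}
To apply Lemma \ref{lem:key} we must put a profile in the form \eqref{eq:h}. Write
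\[
J=\sum_j(v_jQ_j-\nu_j\nabla v_j),\qquad\text{so that}\qquad V_t=-\nabla\cdot J+FV .
\]
Either $V\equiv0$ or $V>0$ for all $t>0$. When $V>0$ there is exactly one profile of each real level and exactly one of each positive mass. Profiles increase pointwise with their mass and decrease with their level. When $V\equiv0$, the profiles are $(r-\ell)/a$.

For a profile $h$ put
\[
W=h+V,\qquad D=\kappa\frac VW+ah,\qquad H=\frac hD\Big(\frac\kappa W-a\Big)=\frac\kappa D-1 .
\]
The defining equation is
\begin{equation}\label{eq:level}
aW=r-\ell+\kappa\log(1+V/h).
\end{equation}
Differentiating it, and using the equation for $V$, gives
\begin{gather}
\nabla h=H\nabla V+\frac hD(\nabla r-W\nabla a),\label{eq:grad}\\
h_t=-\nabla\cdot(HJ)+f-\ell'\frac hD,\qquad f=J\cdot\nabla H+HFV+\frac hD(r_t-Wa_t).\label{eq:ht}
\end{gather}
The chain rule is justified by Lemma \ref{lem:lin}(c). At a fixed level the mass has time derivative $\int f$, and its derivative with respect to the level is $-\int h/D$. So if the mass $m(t)=\int h$ is locally Lipschitz, then $\ell$ is too, and
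\begin{equation}\label{eq:ell}
\ell'\int\frac hD=\int f-m' .
\end{equation}
We also recall that if $\int\psi=0$, the Neumann problem $\Delta\varphi=\psi$ has a solution with $\|\nabla\varphi\|_\infty\le C\|\psi\|_\infty$.

\begin{lemma}\label{lem:profile}
Suppose that on a time interval $0<V\le B$, $|F|\le B$ and $|\nabla V|+|J|\le BV$. Let $m>0$ be locally Lipschitz with $|m'|\le Bm$, and suppose that the profile $h$ of mass $m$ satisfies $h+V\ge1/B$. Then $m/C\le h\le Cm$. Moreover, for every $g$ with $\int g=m'$ and $|g|\le Bm$, the profile solves \eqref{eq:h} with $|b|\le C$. Here $C$ depends on $B$, but not on $\alpha$, $N$ or $m$.
\end{lemma}

\begin{proof}
We have $\min\{\kappa,aW\}\le D\le\kappa+aW$ and $W\le D/a+B$. So $D$ is comparable to $W$, and both are bounded below. Hence $|H|\le Ch/D$ and $|H|V\le Ch$, and \eqref{eq:grad} gives $|\nabla h|\le Ch$. It follows that $h,V,W,D$ all have bounded logarithmic gradients. Each of them therefore varies by a bounded factor over $\Omega$, and in particular $h$ is comparable to $m$.

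It also follows that $|\nabla H|\le Ch/D$. So $|f|\le Ch$, and by \eqref{eq:ell}, $|\ell'|h/D\le Ch$. The function $g-f+\ell'h/D$ has integral zero and is bounded by $Cm$. Solve $\Delta\varphi=g-f+\ell'h/D$ with Neumann conditions. Then \eqref{eq:ht} is \eqref{eq:h} with $hb=\mu\nabla h+HJ+\nabla\varphi$, and $|b|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ess}}
We may assume that $\eta$ is small. Below, $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in $t$, in $N$ and in the solution.

\medskip\noindent{\bf Step 1.} $X=o(1)$ on $[0,4]$.

On this interval $u$ lies between positive constants, $\|\nabla u\|_{L^2(\Omega\times(0,4))}\le C$, and
\[
\sup_{[0,4]}\sum_j\|v_j\|_\infty+\|\nabla V\|_{L^2(\Omega\times(0,4))}\le C\delta .
\]
Since $G-F_0=-aV+\kappa\log(1+V/u)$, the hypothesis of Lemma \ref{lem:stab} holds with
\[
E=2\alpha|\nabla(G-F_0)|\le C(|\nabla V|+V+V|\nabla u|).
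\]
The pair $(\theta^*,P^*)$ obeys \eqref{L0}, so $\|u-\theta^*\|_{L^2}=o(1)$. Now $u$ differs by $O(\delta)$ from the solution of the same linear equation with initial value $\theta^*(\cdot,0)$, and that solution has bounded H\"older norm. Hence $\|u-\theta^*\|_\infty=o(1)$.

\medskip\noindent{\bf Step 2.} Let $t^*\in(4,\infty]$ be maximal such that $X\le\eta$ on $[0,t^*)$. Then $G$ is constant in $x$ for $3\le t<t^*$.

For $2\le t<t^*$, Lemma \ref{lem:lin}(c) gives $|\nabla V|+|J|\le C\eta$. By \eqref{R} and the implicit function theorem, there is a profile $h$ with $\int h=\int u$, and $\|h-\theta^*\|_\infty\le CX(t)$. Then $h/D=1/a+O(\eta)$. By \eqref{eq:grad}, $\nabla h=\nabla\theta^*+O(\eta)$, and $H$ and $\nabla H$ are bounded. Differentiating $a\theta^*=r-\lambda$ in time, we find
\[
f=\frac{r_t-\theta^*a_t}a+O(\eta)=\theta^*_t+\frac{\lambda'}a+O(\eta).
\]
Also $Fu=\lambda\theta^*+O(\eta)$, so $(\int h)'=\int\theta^*_t+O(\eta)$. By \eqref{eq:ell}, $\ell'=\lambda'+O(\eta)$. Consequently
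\[
\psi=(Fu-\lambda\theta^*)-\Big(f-\ell'\frac hD-\theta^*_t\Big)
\]
is $O(\eta)$, and it has integral zero. Solve $\Delta\varphi=\psi$ with Neumann conditions. By \eqref{eq:theta} and \eqref{eq:ht}, $h$ solves \eqref{eq:h} with
\[
g=Fu,\qquad hb=\theta^*P^*+\mu\nabla(h-\theta^*)+HJ+\nabla\varphi .
\]
Thus $|b|\le\alpha^*+C\eta\le(\alpha+\alpha^*)/2$ for small $\eta$.

Let $y=\int(u-h)_+=\int(h-u)_+$. The two expressions give $y\le C|A_+|$ and $y\le C(1-|A_+|)$. Lemma \ref{lem:key} now yields $y'\le-cy^\gamma$. Since $\gamma<1$ and $y(2)=o(1)$, we have $y=0$ on $[3,t^*)$ for small $\delta$. So $u=h$ there.

\medskip\noindent{\bf Step 3.} $t^*=\infty$.

By \eqref{eq:price}, $1-\pi(t)\le1-\pi(3)=o(1)$ on $[3,t^*)$. With Step 1 and Lemma \ref{lem:lin}(a), this gives $\sum_j\|v_j\|_\infty=o(1)$ on $[0,t^*)$. Hence $\osc F=\kappa\osc\log(u/U)=o(1)$ on $[3,t^*)$, and Lemma \ref{lem:bern} gives $X=o(1)$ on $[0,t^*)$. For small $\delta$ we get $X\le\eta/2$ on this interval, so $t^*=\infty$. Lemma \ref{lem:select} completes the proof. \qed

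\begin{remark}\label{rem:kappa}
Steps 1--3 remain valid for $\kappa=0$, that is, for pure movement up the fitness gradient. But then $F$ itself is flat and $\pi$ is constant for $t\ge3$. Rare mutants neither spread nor disappear, because the resident compensates for their poor movement. The frequency term is what exposes them to selection.
\end{remark}

\subsection{Proof of Theorem \ref{thm:global}}\label{sec:global}
If $V\equiv0$, use Theorem \ref{thm:single}(ii) and Lemma \ref{lem:select}. Assume from now on that $V>0$. In this subsection all constants are independent of $\alpha$, of $N$ and of the solution. The word \emph{eventually} means for all $t$ beyond some time, which may depend on all three.

\medskip\noindent{\bf Step 1.} For $\alpha\ge C$, eventually
\begin{equation}\label{eq:unif}
U+|F|\le C,\qquad |\nabla V|+|J|\le CV,\qquad c\textstyle\int V\le V\le C\int V .
\end{equation}

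Eventually $\int U\le C$. Lemma \ref{lem:lin}(a) needs only the upper bound $F\le\sup r$, so eventually $\sum_j\|v_j\|_\infty\le C$. Let $S=\limsup_{t\to\infty}\|u\|_\infty$, which is finite by \eqref{eq:apriori}. Suppose that $S$ exceeds a large constant $S_0$. Eventually $|F|\le CS$, and so $|\nabla V|+|J|\le CS$ by Lemma \ref{lem:lin}(c).

Let $h$ be the profile of constant level $\ell=-S\inf a/4$. For large $S_0$, \eqref{eq:level} gives first $h\ge cS$ and then $h\le S/4+C\le S/2$. Hence $W$ and $D$ are comparable to $S$, and $H=\kappa/D-1$ is bounded. By \eqref{eq:grad}, $|\nabla h|\le CS$. Therefore $|\nabla D|\le CS$, $|\nabla H|\le C/S$ and $|f|\le CS\le Ch$. So \eqref{eq:h} holds with $g=f$ and $hb=\mu\nabla h+HJ$, and $|b|\le C$.

For $\alpha\ge C$, Lemma \ref{lem:key} shows that $y=\int(u-h)_+$ satisfies
\[
y'\le\int_{A_+}(Fu-f)\le\int_{A_+}u\,(r+C-ah)\le-\int_{A_+}u\le-y ,
\]
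provided $S_0$ is large. Thus $y\to0$. Since $u-h$ is equicontinuous in $x$ for large $t$, we get $S\le S/2$, a contradiction. Hence $S\le S_0$, and $|F|\le C$ eventually. The remaining bounds follow by applying Lemma \ref{lem:lin} to each $v_j$ and summing.

\medskip\noindent{\bf Step 2.} Let $B\ge1$. There is $\alpha_1(B)$ with the following property for $\alpha\ge\alpha_1(B)$. Let $e(t)\ge0$ be locally Lipschitz, and let $h$ be the profile of mass $m=\int u+e$. If eventually $|e'|\le Be$ and $h+V\ge1/B$, then eventually $u\le h$.

In this step constants may depend on $B$, but not on the index $i$ below. For $i\ge0$, let $h_i$ be the profile of mass $m_i=2^im$, and put $e_i=m_i-\int u$. By \eqref{eq:unif}, $|m_i'|\le Cm_i$. For $i\ge1$ we have $e_i\ge m_i/2$, so $|e_i'|\le Ce_i$ for all $i\ge0$. Since $h_i\ge h$, Lemma \ref{lem:profile} applies to every $h_i$ and gives $m_i/C\le h_i\le Cm_i$. By \eqref{eq:apriori}, there is an $i$, depending on $\alpha$, such that eventually $u\le h_i$. It therefore suffices to prove that
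\begin{equation}\label{eq:descent}
u\le h_{i+1}\text{ eventually}\quad\Longrightarrow\quad u\le h_i\text{ eventually}.
\end{equation}

Suppose that $u\le h_{i+1}$, so that $u\le Cm_i$. Take $g=Fu+(e_i'/m_i)h_i$. Then $\int g=m_i'$ and $|g|\le Cm_i$. By Lemma \ref{lem:profile}, $h_i$ solves \eqref{eq:h} with $|b|\le L$, where $L$ is independent of $i$ and $\alpha$. Let $A=\{u>h_i\}$ and $y=\int(u-h_i)_+$. For $\alpha\ge L$, Lemma \ref{lem:key} gives
\[
y'\le-c(\alpha-L)m_iI(A)+Ce_i|A| .
\]
We have
\[
y\le Cm_i|A|,\qquad y+e_i=\int(h_i-u)_+\le Cm_i(1-|A|).
\]
Hence $e_i|A|\le Cm_iI(A)$. Also $z=y/m_i$ is at most $C\min\{|A|,1-|A|\}$, so $z+z^\gamma\le CI(A)$. It follows that
\[
z'\le-\big(c(\alpha-L)-C\big)I(A)\le-z^\gamma
\]
once $\alpha$ exceeds a constant independent of $i$. So $z$ reaches $0$ in finite time and stays there. This proves \eqref{eq:descent}.

\medskip\noindent{\bf Step 3.} There are constants $s\in(0,\frac15)$ and $\sigma,\rho,\delta>0$ such that, eventually, every profile $h$ satisfies
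\begin{align}
\textstyle\int h\ge(1-4s)M\quad&\Longrightarrow\quad h+V\ge\delta,\label{eq:good}\\
\textstyle\int h\le(1-2s)M\ \text{ and }\ \int V\le\rho\quad&\Longrightarrow\quad r-a(h+V)\ge\lambda+\sigma .\label{eq:grow}
\end{align}

For $k=1,5$ put $\ell_k=\lambda+ksM/\beta$ and $\theta_k=(r-\ell_k)/a$, so that $\int\theta_k=(1-ks)M$. By \eqref{R}, we can fix $s$ so small that $\inf\theta_5>0$. Let $h^{(k)}$ be the profile of level $\ell_k$. By \eqref{eq:level}, $h^{(k)}+V\ge\theta_k$. If $\int V\le\rho$ with $\rho$ small, then $V\le C\rho$, and \eqref{eq:level} also gives $|h^{(k)}-\theta_k|\le C\rho$. For small $\rho$ we thus have
\[
\textstyle\int h^{(5)}\le(1-4s)M,\qquad\int h^{(1)}\ge(1-2s)M,\qquad r-a(h^{(1)}+V)\ge\ell_1-C\rho\ge\lambda+\sigma .
\]
Profiles are ordered by mass, so both implications hold when $\int V\le\rho$. If $\int V>\rho$, then $V\ge c\rho$ by \eqref{eq:unif}, and \eqref{eq:good} again holds.

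\medskip\noindent{\bf Step 4.} For $\alpha\ge C$, the cue is eventually flat.

First apply Step 2 with
\[
m=\max\Big\{\int u,\ (1-3s)M\Big\}+sM .
\]
Here $e\ge sM$ and $|e'|\le C$, and \eqref{eq:good} supplies the lower bound on $h+V$. So eventually $u\le h$. By \eqref{eq:grow}, it follows that eventually
\begin{equation}\label{eq:recover}
\textstyle\int u\le(1-3s)M\ \text{ and }\ \int V\le\rho\quad\Longrightarrow\quad F\ge\lambda+\sigma\ \text{ in }\Omega .
\end{equation}
Let $\Gamma=\sup M/\rho$ and $Z=(\int u+\Gamma\int V)/M$. Whenever $Z\le1-3s$, the hypotheses of \eqref{eq:recover} hold, and hence $Z'\ge\sigma Z$. Therefore eventually $Z\ge1-3s$.

At each such time, either $\int u\ge(1-4s)M$ or $\int V\ge sM/\Gamma$. Let $h$ now be the profile of mass $\int u$. In the first case $h+V\ge\delta$ by \eqref{eq:good}. In the second, $h+V\ge c$ by \eqref{eq:unif}. We may therefore apply Step 2 again, with $e=0$, and conclude that eventually $u\le h$. The masses are equal, so $u=h$.

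Steps 1--4 impose finitely many lower bounds on $\alpha$, each depending only on $\Omega,r,K,\mu,\kappa,\Lambda$. Take $\alpha_0>\alpha^*$ larger than all of them, and apply Lemma \ref{lem:select}. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}
This is the standard argument that asymptotic stability survives small persistent perturbations. We may take $\eta<\frac12\inf\theta^*$. Let $\delta<\eta/2$ be given by Theorem \ref{thm:ess} for the bound $\eta/2$. Suppose that $\ep_i\to0$ and that the corresponding solutions have $\limsup_{t\to\infty}X_i>\eta$. By Proposition \ref{prop:exist}, a subsequence converges locally uniformly to a solution under \eqref{L0} with the same data, and for that solution $X\to0$. So for large $i$ there are times $T+1\le t_i<t_i'$ with
\[
X_i(t_i)=\delta,\qquad X_i\ge\delta\ \text{ on }[t_i,t_i'],\qquad X_i(t_i')=\eta .
\]
Translate by multiples of $T$ so that $t_i\in[0,T)$. By Lemma \ref{lem:lin} and \eqref{eq:apriori}, the new initial data have bounded H\"older norms, and their first components are bounded below. A further subsequence therefore converges to a solution under \eqref{L0} with $X(\bar t)=\delta$ for some $\bar t\in[0,T]$. After time $\bar t$, either $X$ reaches $\eta$ or it stays at least $\delta$ forever. Both alternatives contradict Theorem \ref{thm:ess}. \qed

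\section{Conclusions}\label{sec:5}

The flux that maintains an IFD in a changing habitat depends on the whole habitat, as \cite{CC,CCL} observed. Our results show that no individual has to compute it. A change in one place creates a fitness gradient, and the response to that gradient passes the change on to neighboring places. Under the smooth rule, the required information is carried by small differences in fitness. The threshold rule is the limit in which these differences vanish while the flux remains. For a single species in a periodic habitat, the error of a single-valued local rule can be made as small as desired (Theorem \ref{thm:single}), but in general it cannot be made zero (Proposition \ref{prop:nogo}).

Whether an IFD is reached thus depends on speed and on sensitivity to weak gradients. Knowledge of the habitat does not lower the required speed $\alpha^*$. Since the rule makes no use of periodicity, it also works in habitats that cannot be predicted. To eliminate competitors, and not merely resist them, the rule uses one more local signal: a tendency, of any strength, to avoid places where the focal type is overrepresented (Remark \ref{rem:kappa}).

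Several questions remain open. The speed in Theorem \ref{thm:ess} is sharp, but $\alpha_0$ in Theorem \ref{thm:global} depends on the bound $\Lambda$ for the competitors, and we do not know its optimal value. In Theorem \ref{thm:smooth}, our $\ep_0$ depends on the initial data. We have assumed \eqref{R}, cost-free movement and noiseless perception of the cue. It would be of particular interest to know how much noise the conclusions tolerate, and whether they extend to models with explicit resource dynamics.

\appendix
\section{Existence and compactness of solutions}

\begin{proposition}\label{prop:exist}
For all admissible initial data, \eqref{eq:sys} has a global solution under \eqref{L0} and under each rule \eqref{Le}. Suppose that $\ep_i\to0$, and take corresponding solutions whose initial data are bounded in a H\"older space, with $u(\cdot,0)$ bounded below by a positive constant. Then a subsequence converges, uniformly on bounded time intervals, to a solution under \eqref{L0}.
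\end{proposition}

\begin{proof}
We use the method of pseudomonotone operators \cite{Lions}. It suffices to work on an interval $[0,\tau]$, and then to continue in time or take a diagonal subsequence. Let $\mathcal K=\{P:|P|\le\alpha\}\subset L^2(\Omega\times(0,\tau))^n$. For $P\in\mathcal K$, the semilinear system \eqref{eq:sys} has a unique solution, with H\"older, energy and positive lower bounds for $u$ that are uniform in $P$. Denote its cue by $G[P]$.

\medskip\noindent{\bf Step 1.} Suppose that the data converge uniformly, with the bounds in the statement, that $P_i\rightharpoonup P$ in $\mathcal K$, and that
\begin{equation}\label{eq:S}
\liminf_{i\to\infty}\iint(P_i-P)\cdot\nabla G[P_i]\ge0 .
\end{equation}
Then the solutions converge uniformly, and $\nabla G[P_i]\to\nabla G[P]$ in $L^2$.

Uniform convergence follows from compactness and from uniqueness for the drift $P$. The linear energy estimate then gives $\nabla V_i\to\nabla V$ in $L^2$. With $w_i=u_i-u$ we obtain
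\[
\nabla G[P_i]-\nabla G[P]=\Phi_s\nabla w_i+o(1)\quad\text{in }L^2,
\]
where $\Phi_s=\Phi_s(x,t,u)$ is continuous and negative. Test the equation for $w_i$ with $\psi w_i$, for smooth $\psi(x,t)$. Since $w_i\to0$ uniformly,
\[
\iint\psi\big(\mu|\nabla w_i|^2-u(P_i-P)\cdot\nabla w_i\big)\to0 .
\]
The expression in parentheses is bounded in $L^1$, so the same holds for continuous $\psi$. Taking $\psi=\Phi_s/u$ gives
\[
\iint(P_i-P)\cdot\nabla G[P_i]=\iint\frac{\mu\Phi_s}u|\nabla w_i|^2+o(1).
\]
By \eqref{eq:S}, $\nabla w_i\to0$ in $L^2$, which proves the claim. In particular, $P\mapsto\nabla G[P]$ is strongly continuous on $\mathcal K$.

\medskip\noindent{\bf Step 2.} Existence.

For $\ep\ge0$ let $\Psi(P)=\ep\iint\sqrt{\alpha^2-|P|^2}$. This functional is concave and continuous, hence weakly upper semicontinuous. By the Cauchy--Schwarz inequality, $P$ obeys the rule with parameter $\ep$ if and only if it maximizes
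\[
Y\mapsto\iint Y\cdot\nabla G[P]+\Psi(Y)
\]
over $\mathcal K$. Let $\mathcal K_i$ be increasing compact convex finite-dimensional subsets of $\mathcal K$ with dense union. Kakutani's fixed point theorem gives $P_i\in\mathcal K_i$ that maximizes $\iint Y\cdot\nabla G[P_i]+\Psi(Y)$ over $Y\in\mathcal K_i$. Pass to a weak limit $P$, and choose $Y_i\in\mathcal K_i$ with $Y_i\to P$ strongly. Then
\[
\iint(P_i-Y_i)\cdot\nabla G[P_i]\ge\Psi(Y_i)-\Psi(P_i),
\]
which implies \eqref{eq:S}. By Step 1 we can pass to the limit in the maximizing property of $P_i$. So $P$ obeys the rule.

\medskip\noindent{\bf Step 3.} The limit $\ep_i\to0$.

Pass to a subsequence along which the data converge uniformly and $P_i\rightharpoonup P$. The inequality $P_i\cdot\nabla G[P_i]\ge\alpha|\nabla G[P_i]|-\alpha\ep_i$ implies \eqref{eq:S}. By Step 1, $\iint P\cdot\nabla G[P]\ge\alpha\iint|\nabla G[P]|$. Since $|P|\le\alpha$, this is \eqref{L0}.
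\end{proof}

\end{document}
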